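\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Bailey pairs and mock theta double sums]{Short proofs for the Bailey pairs and mock theta double sums of Lovejoy and Osburn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33D15; Secondary: 11F37}
\keywords{Bailey pairs, mock theta functions, Hecke-type series}

\begin{abstract}
We derive the general theorem of Lovejoy and Osburn on Bailey pairs from one summation by parts, without Bailey inversion. We then treat their nineteen mock theta double sums by a single argument, which needs neither the Hickerson--Mortenson theorems nor a computer. Finally, we evaluate the inner sums in closed form. This identifies several of the double sums as even and odd parts of classical mock theta functions.
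\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bailey pairs}
Let $0<|q|<1$ and $(x)_n=(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$, with $1/(q)_n=0$ for $n<0$. For $c\in\{0,1\}$, two sequences form a \emph{Bailey pair} relative to $q^c$ when
\begin{equation}\label{pair}
\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(q)_{n-k}(q^{c+1})_{n+k}}\qquad(n\ge0).
\end{equation}

The main theorem of Lovejoy and Osburn \cite[Theorem 1.1]{LO} is a transformation of Bailey pairs which, with two companion results, explains two pairs of Bringmann and Kane \cite{BK}. (Our references to \cite{LO} follow the arXiv version.) To state these results, attach to a sequence $(\alpha_n)$ the sums
\begin{equation}\label{v}
v_n:=\sum_{\substack{0\le k\le n\\ k\equiv n\ (\mathrm{mod}\ 2)}}q^{(n^2-k^2)/2}\alpha_k ,
\end{equation}
which vanish for $n<0$. In \cite{LO} they appear separated by parity, as
\[
v_{2n}=q^{2n^2}\sum_{j=0}^nq^{-2j^2}\alpha_{2j},\qquad
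v_{2n-1}=q^{2n^2-2n}\sum_{j=0}^{n-1}q^{-2j^2-2j}\alpha_{2j+1}.
\]
Our first aim is a shorter proof of the following three statements. They are Theorems 1.1--1.3 of \cite{LO}, with the hypothesis $\alpha_0=\beta_0=1$ removed from the first and third.

\begin{theorem}\label{t1}
Let $(\alpha_n,\beta_n)$ be a Bailey pair relative to $1$. Then so is $(\alpha_n',\beta_n')$, where $\alpha_0'=\beta_0'=0$ and, for $n\ge1$,
\[
\alpha_n'=-(1-q^{2n})v_{n-1},\qquad \beta_n'=-\frac{\beta_{n-1}}{1-q^{2n-1}}.
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $(\alpha_n,\beta_n)$ be a Bailey pair relative to $1$ with $\alpha_0=\beta_0=0$. Put $u_0=0$ and $u_n=\alpha_n/(1-q^{2n})$ for $n\ge1$. Then
\[
\alpha_n'=\frac{-u_{n+1}+q^{2n}u_n}{1-q},\qquad \beta_n'=-\beta_{n+1}
\]
is a Bailey pair relative to $q$.
\end{theorem}

\begin{theorem}\label{t3}
Let $(\alpha_n,\beta_n)$ be a Bailey pair relative to $1$. Then
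\[
\alpha_n''=\frac{v_n-q^{2n}v_{n-1}}{1-q},\qquad \beta_n''=\frac{\beta_n}{1-q^{2n+1}}
\]
is a Bailey pair relative to $q$.
\end{theorem}

The proof of Theorem \ref{t1} in \cite{LO} inverts \eqref{pair}, shows that the inverted sums satisfy a recurrence, and appeals to uniqueness. We put the same recurrence directly into \eqref{pair}. The inversion theorem is then unnecessary, and the proof takes one display.

\subsection{Mock theta functions}
The principal application in \cite{LO} is that nineteen double sums $\mathcal M_1,\dots,\mathcal M_{19}$ are mock theta functions \cite[Theorems 1.5--1.7]{LO}. Four earlier examples $\mathcal W_1,\dots,\mathcal W_4$ come from \cite{LO1}, and related sums were studied by Patkowski \cite{P1,P2}. Our second aim is to simplify this application as well. Write
\begin{align*}
j(x,q)&:=\sum_{n\in\mathbb Z}(-x)^nq^{\binom n2}=(x)_\infty(q/x)_\infty(q)_\infty,\qquad J_k:=(q^k;q^k)_\infty,\\
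f_{a,b,a}(x,y,q)&:=\Bigl(\sum_{r,s\ge0}-\sum_{r,s<0}\Bigr)(-x)^r(-y)^sq^{a\binom r2+brs+a\binom s2},\\
m(x,q,z)&:=\frac1{j(z,q)}\sum_{l\in\mathbb Z}\frac{(-z)^lq^{\binom l2}}{1-q^{l-1}xz}.
\end{align*}
A mock theta function is, up to a factor $q^\kappa$ with $\kappa\in\mathbb Q$ and finitely many terms, the holomorphic part of a weight $1/2$ harmonic weak Maass form whose shadow is a unary theta function. Zwegers \cite[Ch.~1]{Zw} (see also \cite{Za}) showed that $m(\zeta q^u,q^M,\zeta'q^{u'})$ is one whenever it is defined, with $\kappa=-(u-M/2)^2/(2M)$. Here $\zeta,\zeta'$ are roots of unity and $u,u'$ are rational.

For $c,\delta,e\in\{0,1\}$ put
\begin{equation}\label{B}
B_n:=\frac1{(-q)_n^{1-e}}\sum_{k=1-c}^n\frac{(-1)^kq^{\binom{k+1}2-\delta k}}{(q)_{n-k}(q)_{k+c-1}(1-q^{2k+2c-1})},
\qquad S:=\sum_{n\ge0}P_nB_n,
\end{equation}
where $c$ and $P_n$ come from one row of the following table.
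\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
\text{row}&c&P_n&a&\xi&x&C\\ \hline
1&0&q^{n^2}&3&q&q^{5-\delta}&-q^{2-\delta}\\
2&0&(-1)_nq^{\binom{n+1}2}&2&q&q^{4-\delta}&-2q^{2-\delta}\\
3&0&(-1)^n(q;q^2)_n&1&-1&-q^{2-\delta}&q^{1-\delta}\\
4&0&(-1)^n(q^{1/2})_nq^{n^2/2}&2&-q^{1/2}&-q^{7/2-\delta}&q^{3/2-\delta}\\
5&0&(-1)_n(-q^{1/2})_nq^{n/2}&1&q^{1/2}&q^{5/2-\delta}&-2q^{3/2-\delta}\\
6&1&q^{n^2+n}&3&q&q^{3-\delta}&1\\
7&1&(-q)_nq^{\binom{n+1}2}&2&q&q^{2-\delta}&1
\end{array}
\end{equation}
In rows 2 and 5 we require $e=1$. In row 3, following \cite{LO}, $S$ denotes the mean of the limits of the even and the odd partial sums. Comparing summands, and replacing $q$ by $q^2$ in rows 4 and 5, one finds all the sums of \cite{LO1,LO} among the series $S$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
(e,\delta)&1&2&3&4&5&6&7\\ \hline
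(0,0)&\frac12\mathcal W_1&&\frac12\mathcal W_2&\frac12\mathcal W_3&&\mathcal W_4&\\
(0,1)&\frac12\mathcal M_1&&\frac12\mathcal M_2&\frac12\mathcal M_3&&\mathcal M_4&\mathcal M_5\\
(1,0)&\mathcal M_6&\mathcal M_7&\frac12\mathcal M_8&\mathcal M_9&\mathcal M_{10}&\mathcal M_{11}&\mathcal M_{12}\\
(1,1)&\mathcal M_{13}&\mathcal M_{14}&\frac12\mathcal M_{15}&\mathcal M_{16}&\mathcal M_{17}&\mathcal M_{18}&\mathcal M_{19}
\end{array}
\]

Given positive integers $a$ and $p$, set
\[
b=a+p,\qquad D=b^2-a^2,\qquad Q=q^{aD},\qquad L=\tfrac12a(D-p),
\]
and $X_i=-q^{(a-i)D-L}(-x)^a/(-y)^b$. Define
\begin{align}
G(x,y,z)&:=\sum_{i=0}^{a-1}(-x)^iq^{a\binom i2}j(q^{bi}y,q^a)\,m(X_i,Q,z),\label{G}\\
\Theta(x,y,z)&:=\frac{J_{a+b}^3\,j(q^{-a}xy,q^{a+b})}{p\,j(z,Q)}\sum_\omega\frac{j(\omega,q^a)}{j(q^{-a}x\omega,q^{a+b})\,j(y/\omega,q^{a+b})},\label{Theta}
\end{align}
where $\omega$ runs through the $p$ solutions of
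\begin{equation}\label{omega}
(-\omega)^p=-q^{-L}z(x/y)^a.
\end{equation}
Parameters are called \emph{generic} if no denominator vanishes.

\begin{theorem}\label{t4}
Each series $S$ is a mock theta function. With $p=2+2e$, $d=e+2\delta$, $y=q^dx$ and any generic $z$, we have
\begin{align}
S&=\frac{C}{j(\xi,q^a)}\,f_{a,a+p,a}(x,y,q)\label{hecke}\\
&=\frac{C}{j(\xi,q^a)}\bigl(G(x,y,z)+G(y,x,Q/z)+\Theta(x,y,z)\bigr).\label{appell}
\end{align}
\end{theorem}

Since $f_{2,2k,2}(x,y,q)=f_{1,k,1}(x,y,q^2)$, equation \eqref{hecke} gives the Hecke-type formulas of \cite{LO} exactly. Equation \eqref{appell} is an explicit Appell--Lerch formula with at most four theta quotients. Such formulas are not unique, and those printed in \cite{LO} use individually chosen values of $z$ and differently arranged theta quotients. We convert ours to the printed shape only for $\mathcal M_1$ (Example \ref{ex}). The other conversions are not carried out here, and no result of this paper depends on them.

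In \cite{LO}, the step from Hecke-type series to Appell--Lerch series rests on three theorems of Hickerson and Mortenson \cite{HM}, for $p=1,2,4$. We instead prove one formula for all $a$ and $p$. The underlying idea, to multiply by a theta function and compare signs using Kronecker's identity, is due to Mortenson \cite{Mo}. He takes $z=-1$ and $\gcd(a,p)=1$, distinguishes the parity of $a$, and obtains $p^2$ theta quotients; see \cite{MZ} for general Hecke-type series. Leaving $z$ free removes the case distinctions, and averaging over $\omega$ leaves only $p$ quotients. Besides the triple product and Zwegers' theorem, the proof of Theorem \ref{t4} quotes only Kronecker's identity, the Bailey lemma and four pairs of Slater.

Our last aim is to show that the double sums are combinations of single sums, because the inner sum in \eqref{B} has the closed form \eqref{closed0}--\eqref{closed1}. As a sample, consider the classical functions of orders five and eight \cite{GM},
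\begin{align*}
F_0(q)&:=\sum_{n\ge0}\frac{q^{2n^2}}{(q;q^2)_n},&
T_0(q)&:=\sum_{n\ge0}\frac{q^{(n+1)(n+2)}(-q^2;q^2)_n}{(-q;q^2)_{n+1}},\\
F_1(q)&:=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}},&
T_1(q)&:=\sum_{n\ge0}\frac{q^{n(n+1)}(-q^2;q^2)_n}{(-q;q^2)_{n+1}}.
\end{align*}

\begin{proposition}\label{ids}
The even and odd parts of these functions are given by
\begin{align*}
\mathcal M_{13}(q^2)+q^{-1}\mathcal M_6(q^2)&=1-F_0(q),\\
\mathcal M_{11}(q^2)+q^{-1}\mathcal M_{18}(q^2)&=F_1(q)+q^{-1},\\
\mathcal M_{14}(q^2)-q^{-1}\mathcal M_7(q^2)&=-2T_0(q),\\
\mathcal M_{12}(q^2)-q^{-1}\mathcal M_{19}(q^2)&=T_1(q)-q^{-1}.
\end{align*}
\end{proposition}

Section 2 proves Theorems \ref{t1}--\ref{t3} from \eqref{pair} alone. Section 3 expands $f_{a,b,a}$ in Appell--Lerch series, and Section 4 deals with the double sums.

\section{Proofs of Theorems \ref{t1}--\ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1}]
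By \eqref{v}, $\alpha_k=v_k-q^{2k-2}v_{k-2}$. Substitute this into \eqref{pair} and collect the coefficient of $v_k$:
\begin{align*}
\beta_n&=\sum_{k=0}^n\frac{(1-q^{n+k+1})(1-q^{n+k+2})-q^{2k+2}(1-q^{n-k})(1-q^{n-k-1})}{(q)_{n-k}(q)_{n+k+2}}\,v_k\\
&=(1-q^{2n+1})\sum_{k=0}^n\frac{(1-q^{2k+2})v_k}{(q)_{n-k}(q)_{n+k+2}}.
\end{align*}
After division by $-(1-q^{2n+1})$, this is \eqref{pair} for $\beta'_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $\alpha_k=(1-q^{2k})u_k$,
\[
\beta_{n+1}=\sum_{k=1}^{n+1}\frac{(1-q^{n+1+k})-q^{2k}(1-q^{n+1-k})}{(q)_{n+1-k}(q)_{n+1+k}}\,u_k
=\sum_{k=0}^n\frac{u_{k+1}-q^{2k}u_k}{(q)_{n-k}(q)_{n+k+1}}.
\]
Now use $(q)_{n+k+1}=(1-q)(q^2)_{n+k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Apply Theorem \ref{t2} to the pair of Theorem \ref{t1}, for which $u_n=-v_{n-1}$.
\end{proof}

The two-term splitting used for Theorem \ref{t2} is a familiar step in the Bailey lattice; compare McLaughlin's lemma in \cite[Lemmas 1.5 and 1.9]{DJK}. A version of Theorem \ref{t2} with a general parameter is \cite[Lemma 3.3]{Lo}.

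\section{The Hecke-type series $f_{a,b,a}$}

Let $\operatorname{sg}(r)=1$ for $r\ge0$ and $\operatorname{sg}(r)=-1$ for $r<0$, and put $\epsilon(r,s)=\frac12(\operatorname{sg}(r)+\operatorname{sg}(s))$. Kronecker's identity, a case of Ramanujan's ${}_1\psi_1$ sum \cite[Theorem 1.5]{Hi}, says that
\begin{equation}\label{kron}
\sum_{k,l\in\mathbb Z}\epsilon(k,l)U^kV^lq^{kl}=\frac{(q)_\infty^3\,j(UV,q)}{j(U,q)\,j(V,q)}\qquad(|q|<|U|,|V|<1).
\end{equation}

\begin{proposition}\label{expand}
For positive integers $a,p$ and generic $x,y,z\in\mathbb C^*$,
\[
f_{a,a+p,a}(x,y,q)=G(x,y,z)+G(y,x,Q/z)+\Theta(x,y,z).
\]
\end{proposition}

\begin{proof}
Put $U=q^{-a}x\omega$ and $V=y/\omega$. With $z$ determined by \eqref{omega}, both sides are meromorphic in $(x,y,\omega)$, so we may assume that $|q|^{a+b}<|U|,|V|<1$. Let $Y_i$ be $X_i$ with $x$ and $y$ exchanged. By \eqref{omega},
\begin{equation}\label{XY}
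X_iz=q^{(a-i)D}V^{-p},\qquad Y_iQ/z=q^{(a-i)D}U^{-p}.
\end{equation}
As $D=p(a+b)$, these numbers have modulus strictly between $|Q|$ and $1$ for $0\le i<a$.

The product $j(z,Q)f_{a,b,a}(x,y,q)$ is the sum of $\epsilon(r,s)T$ over $(r,s,t)\in\mathbb Z^3$, where
\[
T=(-x)^r(-y)^s(-z)^tq^{a\binom r2+brs+a\binom s2}Q^{\binom t2}.
\]
Since $\operatorname{sg}(-1-r)=-\operatorname{sg}(r)$,
\[
\epsilon(r,s)=\epsilon(r,at-r-1)+\epsilon(s,-at-s-1)+\epsilon(r-at,s+at).
\]
We evaluate the three resulting sums. The factorizations below also show that each converges absolutely.

In the first sum put $r=ak+i$ with $0\le i<a$, $s=n-bk$ and $t=k+l$. The weight becomes $\epsilon(k,l-1)$, and
\begin{equation}\label{T1}
T=(-x)^iq^{a\binom i2}\cdot(-q^{bi}y)^nq^{a\binom n2}\cdot(-z)^lQ^{\binom l2}(Q^{l-1}X_iz)^k.
\end{equation}
The sum over $n$ is $j(q^{bi}y,q^a)$. The sum over $k$ is geometric and equals $1/(1-Q^{l-1}X_iz)$ for every $l$. Summing over $l$ and $i$ gives $j(z,Q)G(x,y,z)$.

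The substitution $(x,y,z,r,s,t)\mapsto(y,x,Q/z,s,r,-t)$ fixes $T$ and $j(z,Q)$ and exchanges the first two weights. So the second sum is $j(z,Q)G(y,x,Q/z)$.

In the third sum put $r=k+at$, $s=l-at$ and $n=l-k+pt$. The weight becomes $\epsilon(k,l)$, and \eqref{omega} gives
\begin{equation}\label{T3}
T=U^kV^lq^{(a+b)kl}\cdot(-\omega)^nq^{a\binom n2}.
\end{equation}
The integers $k,l,n$ are restricted only by $p\mid n+k-l$. Replacing $\omega$ by $\zeta\omega$, where $\zeta^p=1$, multiplies the right side of \eqref{T3} by $\zeta^{n+k-l}$. We may therefore drop the restriction if we average over the $p$ values of $\omega$. By \eqref{kron} in base $q^{a+b}$, the result is $j(z,Q)\Theta(x,y,z)$.
\end{proof}

\section{Proofs of Theorem \ref{t4} and Proposition \ref{ids}}

We obtain \eqref{hecke} along the same Bailey chain as \cite{LO}, but with \eqref{v} one calculation covers all cases. For parameters $\rho_1,\rho_2$ let
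\[
P_n=(\rho_1)_n(\rho_2)_n\Bigl(\frac{q^{c+1}}{\rho_1\rho_2}\Bigr)^n,\qquad
\gamma_n=\frac{P_n}{(q^{c+1}/\rho_1)_n(q^{c+1}/\rho_2)_n}.
\]
We use two limiting cases of the Bailey lemma \cite{An} for a pair $(\alpha_n,\beta_n)$ relative to $q^c$. First, when $\rho_2\to\infty$,
\begin{equation}\label{step}
\Bigl(\gamma_n\alpha_n,\ \frac1{(q^{c+1}/\rho_1)_n}\sum_{k=0}^n\frac{P_k\beta_k}{(q)_{n-k}}\Bigr)
\end{equation}
is another such pair. Second, for $|q^{c+1}/\rho_1\rho_2|<1$ and subject to absolute convergence,
\begin{equation}\label{limit}
\sum_{n\ge0}P_n\beta_n=\frac{(q^{c+1}/\rho_1)_\infty(q^{c+1}/\rho_2)_\infty}{(q^{c+1})_\infty(q^{c+1}/\rho_1\rho_2)_\infty}\sum_{n\ge0}\gamma_n\alpha_n.
\end{equation}
The weights $P_n$ in \eqref{table} arise from the following choices.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{row}&(\rho_1,\rho_2)&\gamma_n\\ \hline
1&(\infty,\infty)&q^{n^2}\\
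2&(-1,\infty)&2q^{\binom{n+1}2}/(1+q^n)\\
3&(q^{1/2},-q^{1/2})&(-1)^n\\
4&(q^{1/2},\infty)&(-1)^nq^{n^2/2}\\
5&(-1,-q^{1/2})&2q^{n/2}/(1+q^n)\\
6&(\infty,\infty)&q^{n^2+n}\\
7&(-q,\infty)&q^{\binom{n+1}2}
\end{array}
\]
In each row the infinite product in \eqref{limit} equals $(1-q)^c/j(\xi,q^a)$.

\begin{proof}[Proof of Theorem \ref{t4}]
The four pairs relative to $1$ that \cite{LO} takes from Slater \cite[p.~468]{Sl} can be written together as
\[
\alpha_n=(-1)^n\sum_{k\in\{n,-n\}}q^{-e\binom{k+1}2-\delta k},\qquad
\beta_n=\frac{(-1)^nq^{-e\binom{n+1}2-\delta n}}{(q)_n(-q)_n^{1-e}}.
\]
(Thus $\alpha_0=1$. For $e=\delta=1$, the factor printed as $1+q^{2n}$ in \cite{LO} should be $1+q^{3n}$.) Writing $n=r+s$ and $k=r-s$ turns \eqref{v} into
\[
v_n=(-1)^nq^{-e\binom{n+1}2-\delta n}h_n,\qquad h_n:=\sum_{\substack{r,s\ge0\\ r+s=n}}q^{prs+ds}.
\]

Apply Theorem \ref{t1} if $c=0$ and Theorem \ref{t3} if $c=1$. Then apply \eqref{step}, with $\rho_1=\infty$ if $e=1$ and $\rho_1=-q^c$ if $e=0$. When $c=0$, also divide by $2^{1-e}q^\delta$. The outcome is a pair $(A_n,B_n)$ relative to $q^c$, with $B_n$ as in \eqref{B} and
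\[
(1-q)^cA_n=(-1)^nq^{\binom{n+1}2-\delta n}\times
\begin{cases}
(1-q^{(1+e)n})h_{n-1},&c=0,\\
h_n+q^{(2+e)n+\delta}h_{n-1},&c=1.
\end{cases}
\]
By \eqref{limit},
\begin{equation}\label{SA}
j(\xi,q^a)\,S=(1-q)^c\sum_{n\ge0}\gamma_nA_n.
\end{equation}

Convergence needs comment only in row 3. There take $\rho_2=-q^{1/2}/t$ and let $t\uparrow1$. The right side of \eqref{limit} is continuous at $t=1$. By \eqref{B}, $B_n=B_\infty+O(|q|^n)$, so the left side is $\sum(-t)^ns_n(t)$ with $s_n=s_\infty+O(|q|^n)$ uniformly near $t=1$. It tends to $\frac12s_\infty(1)+\sum(-1)^n(s_n(1)-s_\infty(1))$, which is the mean that defines $S$.

The coefficient of $h_n$ on the right of \eqref{SA} is
\[
\begin{cases}
(-1)^{n+1}q^{\binom{n+2}2-\delta(n+1)}(1-q^{(1+e)(n+1)})\gamma_{n+1},&c=0,\\
(-1)^nq^{a\binom{n+1}2-\delta n}(1-q^{(a+2+e)(n+1)}),&c=1.
\end{cases}
\]
By the tables this equals $C(-x)^nq^{a\binom n2}(1-\lambda^{n+1})$, where $\lambda=q^{3a+p-d}/x^2$. Explicitly, $\lambda$ is $q^{1+e}$ in rows 1, 3, 4, it is $q$ in rows 2, 5, and it is $q^{a+2+e}$ in rows 6, 7.

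On the other hand, the summand of $f_{a,a+p,a}(x,q^dx,q)$ is $(-x)^nq^{a\binom n2+prs+ds}$ with $n=r+s$. The map $(r,s)\mapsto(-1-s,-1-r)$ carries the quadrant $r,s\ge0$ onto the quadrant $r,s<0$ and multiplies this summand by $\lambda^{n+1}$. Hence
\[
f_{a,a+p,a}(x,q^dx,q)=\sum_{n\ge0}(-x)^nq^{a\binom n2}(1-\lambda^{n+1})h_n.
\]
This proves \eqref{hecke}, and Proposition \ref{expand} gives \eqref{appell}.

It remains to see that $S$ is a mock theta function. Take $z$ to be a primitive cube root of unity. This is generic by \eqref{XY}, because $X_i,Y_i\in\pm q^{\frac12\mathbb Z}$. In every row $x,y\in\xi q^{\mathbb Z}$, and each ratio $j(\xi q^k,q^a)/j(\xi,q^a)$ is zero or a signed power of $q$. Indeed, $j(qx,q)=-x^{-1}j(x,q)$ reduces this claim to $0<k<a$, where it follows from
\[
j(q^2,q^3)=j(q,q^3),\quad j(q^3,q^3)=j(q^2,q^2)=0,\quad j(-q^{3/2},q^2)=j(-q^{1/2},q^2).
\]
So \eqref{appell} is a combination, with monomial coefficients, of Appell--Lerch series covered by Zwegers' theorem and theta quotients of weight $1/2$.

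All its terms require the same factor $q^\kappa$. For each of the series $j$, $j\cdot m$ and \eqref{kron}, the normalizing power of $q$ is the one that completes the square in the exponent. By \eqref{T1} and \eqref{T3}, every term comes from the exponent of $T$ by an affine change of variables, which does not alter that power.
\end{proof}

\begin{example}\label{ex}
The case worked out in \cite{LO} is $\mathcal M_1=-2qf_{3,5,3}(q^4,q^6,q)/J_1$, and it is finished there by computer. Write $J_{k,l}=j(q^k,q^l)$ and $\overline J_{k,l}=j(-q^k,q^l)$, and take $z=q^{24}$. Then $\omega^2=-q^{-3}$ and $j(\omega,q^3)=-\omega J_{6,12}$. The two terms of \eqref{Theta} combine by the standard identities \cite{HM}
\begin{gather*}
j(-U,N)j(-V,N)-j(U,N)j(V,N)=2Uj(-NUV,N^2)j(-V/U,N^2),\\
j(U,N)j(-U,N)=j(N,N^2)j(U^2,N^2),
\end{gather*}
with $N=q^8$, $U=q\omega$ and $V=q^6/\omega$. Using also $m(qx,q,z)=1-xm(x,q,z)$ and $m(x,q,z)=x^{-1}m(1/x,q,q/z)$, we obtain
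\[
\mathcal M_1=4q^{-3}m(-q^7,q^{48},q^{24})+4m(-q^{25},q^{48},q^{24})-2-\frac{2J_8^3J_{1,8}J_{6,12}}{J_1J_{24,48}J_{8,16}\overline J_{1,16}}.
\]
As $m(x,q,qz)=m(x,q,z)$, this is the formula of \cite{LO}, with the factors of the infinite product grouped differently.
\end{example}

\begin{proof}[Proof of Proposition \ref{ids}]
Partial fractions in $w$ give
\begin{equation}\label{pf}
\frac1{(w)_{n+1}}=\sum_{k=0}^n\frac{(-1)^kq^{\binom{k+1}2}}{(q)_k(q)_{n-k}(1-wq^k)}.
\end{equation}
Multiplying by $-w$ and letting $w\to\infty$ shows that $\sum_k(-1)^kq^{\binom k2}/((q)_k(q)_{n-k})=\chi_n$, where $\chi_0=1$ and $\chi_n=0$ for $n>0$. Now let $w^2=q$, so that
\[
\frac{1+w^{-1}q^k}{1-q^{2k-1}}=\frac1{1-wq^{k-1}},\qquad
\frac{1+w^{-1}q^{-k}}{1-q^{2k+1}}=\frac1{1-wq^k}+w^{-1}q^{-k}.
\]
Writing $B_n^{(\delta)}$ for $B_n$, we deduce from \eqref{pf} that
\begin{align}
B_n^{(1)}+w^{-1}B_n^{(0)}&=\chi_n-\frac1{(-q)_n^{1-e}(w)_n}&&(c=0),\label{closed0}\\
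B_n^{(0)}+w^{-1}B_n^{(1)}&=\frac{\chi_n}{w}+\frac1{(-q)_n^{1-e}(w)_{n+1}}&&(c=1).\label{closed1}
\end{align}
The two signs of $w$ determine both $B_n^{(0)}$ and $B_n^{(1)}$. Multiply by $P_n$ and sum over $n$. The four identities follow on replacing $(q,w)$ by $(q^2,q)$ in rows 1 and 6, and by $(q^2,-q)$ in rows 2 and 7.
\end{proof}

\end{document}
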